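\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[The Whitney polynomial of a hypermap]{The Whitney polynomial of a hypermap: arbitrary genus and exact complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Martin identity and the duality theorem of Cori and Hetyei from planar hypermaps to all genera, using a four-variable refinement of their Whitney polynomial, and we determine the complexity of every evaluation of both polynomials. In particular, counting the spanning hypertrees of a planar hypermap with hyperedges of length three is \#P-complete.
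\end{abstract}

\maketitle

\section*{Introduction}

Cori and Hetyei~\cite{CH} extended the Whitney rank generating function of a graph to a polynomial $R(H;u,v)$ of a hypermap $H$. They proved a deletion-contraction recurrence for it and, in genus zero, a duality theorem and a generalization of Martin's identity, which expresses the noncrossing circuit partition polynomial of the medial map in terms of $R(H;x,x)$. They also noted that $R$ is \#P-hard to evaluate wherever this is so for graphs, and they left open what happens at the isolated points that are easy for graphs. One of these is $(0,0)$, where $R$ counts spanning hypertrees. Their sequel~\cite{CH3} contains recurrences and special evaluations for hyperedges of length at most three. The coarse Tutte polynomial of Ellis-Monaghan, Moffatt and Noble~\cite{EMN} satisfies a duality and a medial identity in every genus, but it deletes whole hyperedges and does not determine $R$.

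The present paper strengthens the results of~\cite{CH} in two ways. First, we remove the planarity hypothesis from the duality theorem and from the Martin identity, and we free the latter from the restriction $u=v$. Second, we decide at every point whether the recurrence can be replaced by a polynomial time algorithm. Off the hyperbola $uv=1$ the polynomial $R$ is always \#P-hard, even for planar hypermaps with hyperedges of length at most five. The bound five is the best possible: for planar hypermaps with hyperedges of length at most four there are exactly two more easy points, with coordinates $(-5\pm\sqrt{17})/2$.

After the Preliminaries, Section~\ref{sec:genus} introduces a polynomial $K(H;u,v,s,t)$ that specializes to $R$. Theorem~\ref{thm:martin} gives the duality and the Martin identity in every genus, and Theorem~\ref{thm:rec} gives the recurrence. This part adapts to hypermaps the constructions that Krushkal~\cite{Kr} and Huggett and Moffatt~\cite{HM} found for maps.

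Most of the work goes into the complexity results. Section~\ref{sec:gadgets} sets up the tools. In Section~\ref{sec:trees} we show that counting spanning hypertrees is \#P-complete in the plane. Section~\ref{sec:ising} treats the hyperbola $uv=2$, where a single quadratic form separates the easy cases from the hard ones. Finally, Section~\ref{sec:class} contains the classification for $R$ under every bound on the length of the hyperedges (Theorem~\ref{thm:R}) and the classification for $K$ (Theorem~\ref{thm:K}).

\section{Preliminaries}

\subsection{Hypermaps and their medial maps}

We follow the terminology of~\cite{CH} and quote its statements by their arXiv numbers. A {\em collection of hypermaps} is a pair $H=(\sigma,\alpha)$ of permutations of $n$ points, multiplied from right to left. The cycles of $\sigma$, $\alpha$ and $\sigma^*=\alpha^{-1}\sigma$ are its {\em vertices}, {\em hyperedges} and {\em faces}. An {\em edge} is a hyperedge of length two. We write $\kappa(\sigma,\alpha)$ for the number of orbits of $\langle\sigma,\alpha\rangle$, and call $H$ a {\em hypermap} if there is only one. Let $z(\pi)$ be the number of cycles of $\pi$ and put $r(\pi)=n-z(\pi)$. The {\em genus} is the nonnegative integer defined by
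\begin{equation}\label{eq:genus}
2g(\sigma,\alpha)=2\kappa(\sigma,\alpha)+r(\alpha)-z(\sigma)-z(\alpha^{-1}\sigma),
\end{equation}
and {\em planar} means of genus zero. The {\em dual} $H^*=(\sigma^*,\alpha^{-1})$ has the same $\kappa$ and $g$ as $H$, and $H^{**}=H$.

A {\em refinement} $\beta\leq\alpha$ is obtained by choosing a noncrossing partition of each hyperedge and giving each block the inherited cyclic order. It is well known that $\beta\le\alpha$ is equivalent to
\begin{equation}\label{eq:ref}
r(\beta)+r(\beta^*)=r(\alpha),\qquad\text{where }\beta^*=\alpha^{-1}\beta .
\end{equation}
Thus $\beta\mapsto\beta^*$ is a bijection onto the refinements of $\alpha^{-1}$. The {\em Whitney polynomial} is
$$
R(H;u,v)=\sum_{\beta\leq\alpha}u^{\kappa(\sigma,\beta)-\kappa(\sigma,\alpha)}\,v^{\kappa(\sigma,\beta)+r(\beta)-z(\sigma)}.
$$
It does not depend on the cyclic order of the points within a vertex. We denote by $N_m=N_m(v)$ the sum of $v^{r(\beta)}$ over the refinements of an $m$-cycle. This is the Narayana polynomial $\sum_l\frac1m\binom ml\binom m{l+1}v^l$, so $N_1=1$ and
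\begin{align*}
N_2&=1+v, & N_4&=1+6v+6v^2+v^3,\\
N_3&=1+3v+v^2, & N_5&=1+10v+20v^2+10v^3+v^4.
\end{align*}

The surface $S$ of $H$ is glued from one disc for each vertex, hyperedge and face. The hyperedge $(i_1,\ldots,i_m)$ is a polygon with corners $i_1^-,i_1^+,\ldots,i_m^-,i_m^+$. Its side $i^-i^+$ is glued to the vertex containing $i$, and its side $i^+\alpha(i)^-$ to the face containing $i$. Vertices meet faces along the arcs $i^+\sigma(i)^-$. These arcs are the edges of the {\em medial map} $M(H)$, whose vertices are the hyperedge polygons.

A {\em noncrossing Eulerian state} of $M(H)$ matches the corners of each polygon by disjoint chords. The states correspond bijectively to the refinements $\beta\le\alpha$, the chords being $i^+\beta(i)^-$. Chords and arcs together form disjoint closed curves, the {\em circuits} of the state. Along a circuit the positive corner after $i^+$ is $(\beta^{-1}\sigma(i))^+$, so in any genus there are $z(\beta^{-1}\sigma)$ circuits. We put
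$$
j(M(H);x,y)=\sum_{\beta\leq\alpha}x^{z(\beta^{-1}\sigma)}y^{r(\beta)}.
$$
The factor $y^{r(\beta)}$ is a product of local weights, one for each vertex of $M(H)$. For $y=1$ we get the noncrossing circuit partition polynomial, and \cite[Theorem~3.8]{CH} states that
\begin{equation}\label{eq:CH}
j(M(H);x,1)=x^{\kappa(H)}R(H;x,x)
\end{equation}
for planar $H$.

\subsection{The complexity of the Whitney polynomial of a graph}

All evaluations are at fixed algebraic numbers, with $0^0=1$. A problem is {\em easy} if it is solvable in polynomial time, and {\em hard} if it is \#P-hard under polynomial time Turing reductions. With $\rho=e^{2\pi\ii/3}$, let
\begin{align*}
\mathcal A&=\{(0,0),\ (-2,-2),\ (\rho-1,\rho^2-1),\ (\rho^2-1,\rho-1)\},\\
\mathcal B&=\{(-1,-2),\ (-2,-1),\ (\ii-1,-\ii-1),\ (-\ii-1,\ii-1)\}.
\end{align*}

\begin{theorem}[Jaeger, Vertigan and Welsh~\cite{JVW}; Vertigan~\cite{Ve}]\label{thm:JVW}
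For connected graphs $\Gamma$, evaluating $R(\Gamma;u,v)$ is easy if $uv=1$ or $(u,v)\in\mathcal A\cup\mathcal B$, and hard otherwise. For connected planar graphs it is easy if $uv\in\{1,2\}$ or $(u,v)\in\mathcal A$, and hard otherwise.
\end{theorem}

We use two more classical results. Counting the perfect matchings of a simple graph is hard~\cite{Va}. The Ising partition function of a planar graph, with edge weights from a fixed finite set of algebraic numbers, is easy to compute~\cite{Fi,Ka}.

\section{Duality and the Martin identity in arbitrary genus}
\label{sec:genus}

Fix $H=(\sigma,\alpha)$ and write $\kappa=\kappa(H)$, $g=g(H)$. To each $\beta\leq\alpha$ we associate $f=z(\beta^{-1}\sigma)$ and the nonnegative integers
\begin{align*}
k&=\kappa(\sigma,\beta)-\kappa, & h&=g(\sigma,\beta),\\
k^*&=\kappa(\sigma^*,\beta^*)-\kappa, & h^*&=g(\sigma^*,\beta^*).
\end{align*}

\begin{definition}
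The {\em topological Whitney polynomial} of $H$ is
$$K(H;u,v,s,t)=\sum_{\beta\leq\alpha}u^kv^{k^*}s^ht^{h^*}.$$
\end{definition}

For maps this is Krushkal's polynomial~\cite{Kr}.

\begin{lemma}\label{lem:euler}
Every refinement $\beta\leq\alpha$ satisfies
\begin{align}
f&=g+\kappa+k+k^*-h-h^*,\label{eq:f}\\
r(\beta)&=g+z(\sigma)-\kappa-k+k^*+h-h^*.\label{eq:r}
\end{align}
\end{lemma}
\begin{proof}
Since $(\beta^*)^{-1}\sigma^*=\beta^{-1}\sigma$, equation~\eqref{eq:genus} gives
\begin{align}
2h&=2(\kappa+k)+r(\beta)-z(\sigma)-f,\label{eq:h}\\
2h^*&=2(\kappa+k^*)+r(\beta^*)-z(\sigma^*)-f.\label{eq:hstar}
\end{align}
Adding these, subtracting~\eqref{eq:genus} and using~\eqref{eq:ref} yields~\eqref{eq:f}. Substituting~\eqref{eq:f} into~\eqref{eq:h} yields~\eqref{eq:r}.
\end{proof}

\begin{theorem}\label{thm:martin}
Every collection of hypermaps $H$ satisfies
\begin{align*}
R(H;u,v)&=v^gK(H;u,v,v,1/v),\\
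K(H;u,v,s,t)&=K(H^*;v,u,t,s),\\
j(M(H);x,y)&=x^{g+\kappa}y^{g+z(\sigma)-\kappa}\,K\left(H;\frac xy,\,xy,\,\frac yx,\,\frac1{xy}\right).
\end{align*}
If $g=0$ then $K(H;u,v,s,t)=R(H;u,v)$. If $g>0$ then \eqref{eq:CH} fails.
\end{theorem}
\begin{proof}
By~\eqref{eq:r}, the term of $\beta$ in $R$ is $u^kv^{g+k^*+h-h^*}$, which proves the first identity. The bijection $\beta\mapsto\beta^*$ exchanges $(k,h)$ with $(k^*,h^*)$, which proves the second. The third holds term by term by Lemma~\ref{lem:euler}.

The circuits of $\beta$ cut $S$ into two surfaces with $f$ boundary curves each. The first, $S_\beta$, consists of the vertex discs and one polygon for each cycle of $\beta$, glued along $n$ arcs. The second, $S_\beta^*$, consists in the same way of the face discs and one polygon for each cycle of $\beta^*$. Indeed, the chord at $i^+$ leads from the side $i^+\alpha(i)^-$ to the side $\beta^*(i)^+\beta(i)^-$. By Euler's formula, \eqref{eq:h} and~\eqref{eq:hstar}, the genera of $S_\beta$ and $S^*_\beta$, summed over components, are $h$ and $h^*$. Both vanish if $g=0$, and then $K=R$.

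Finally, \eqref{eq:f} gives $x^\kappa R(H;x,x)=\sum_\beta x^{f+2h}$. For $\beta=\alpha$ we have $h=g$. Hence for $g>0$ the right hand side of~\eqref{eq:CH} exceeds the left hand side at $x=2$.
\end{proof}

The case $g=0$ contains \cite[Theorem~2.18]{CH} and, for $y=1$, \cite[Theorem~3.8]{CH}. For maps, medial identities of this kind are known in every genus; see~\cite{ES}.

\begin{example}
The hypermap $((1,3,2),(1,2,3))$ has genus one and $K=3+s+t$. Theorem~\ref{thm:martin} gives $R=1+3v+v^2$ and $j=x+3x^2y+xy^2$.
\end{example}

To obtain a recurrence we carry along two set partitions, as is done for maps in~\cite{HM}. For a partition $P$ of the points, let $P\vee\pi$ be the join of $P$ with the partition into cycles of $\pi$, and let $P_{i,l}$ arise from $P$ by merging the blocks of $i$ and $l$. Put
$$
\Phi(\sigma,\alpha,P,Q)=\sum_{\beta\leq\alpha}X^{|P\vee\beta|}\,Y^{|Q\vee\alpha^{-1}\beta|}\,x^{z(\beta^{-1}\sigma)}\,y^{r(\beta)}.
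$$
If $P$ and $Q$ are the partitions into vertices and faces, then \eqref{eq:h} and \eqref{eq:hstar} show that
$$
K(H;u,v,s^2,t^2)=(uv)^{-\kappa}s^{-z(\sigma)}t^{r(\alpha)-z(\sigma^*)}\,\Phi(\sigma,\alpha,P,Q)
$$
at $X=us^2$, $Y=vt^2$, $x=1/(st)$, $y=s/t$.

\begin{theorem}\label{thm:rec}
We have $\Phi(\sigma,\id,P,Q)=X^{|P|}Y^{|Q|}x^{z(\sigma)}$. If $(1,\ldots,m)$ is a cycle of $\alpha$ and $m\geq2$, then
$$
\Phi(\sigma,\alpha,P,Q)=\Phi(\sigma,\alpha_1,P,Q_{1,m})+y\sum_{l=2}^m\Phi\bigl((1,l)\sigma,\alpha_l,P_{1,l},Q_{1,l-1}\bigr).
$$
Here $\alpha_l=(1,l)\alpha(1,l-1)$, indices are taken modulo $m$, and $(1,1)=\id$.
\end{theorem}
\begin{proof}
The first statement is clear. By the proof of \cite[Theorem~2.8]{CH}, the map $\beta\mapsto\beta'=(1,l)\beta$ is a bijection from the refinements of $\alpha$ with $\beta(1)=l$ onto the refinements of $\alpha_l$. We have $\beta'^{-1}(1,l)\sigma=\beta^{-1}\sigma$. The cycles of $\beta$ arise from those of $\beta'$ by inserting the fixed point $1$ into the cycle of $l$. Hence $P\vee\beta=P_{1,l}\vee\beta'$, and $r(\beta)=r(\beta')+1$ unless $l=1$. Likewise $\beta^*(1)=l-1$ and $\alpha_l^{-1}\beta'=(1,l-1)\beta^*$, so $Q\vee\beta^*=Q_{1,l-1}\vee\alpha_l^{-1}\beta'$.
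\end{proof}

\section{Weighted hypermaps and gadgets}
\label{sec:gadgets}

This section adapts the thickening and interpolation method of~\cite{JVW}. Fix $(u,v,s,t)$ with $uv\neq0$ and put $q=uv$, $a=s/v$, $b=tv$. In a {\em weighted} hypermap each edge $e$ carries a weight $w_e$, and each other hyperedge has weight $w_e=v$. Let $w^\beta=\prod_ew_e^{r(\beta|_e)}$, where $\beta|_e$ is the restriction of $\beta$ to the hyperedge $e$, and let
$$
Z(H)=\sum_{\beta\leq\alpha}q^{\kappa(\sigma,\beta)}a^hb^{h^*}w^\beta .
$$
We call $H$ {\em unweighted} if all weights equal $v$. In that case~\eqref{eq:r} gives
\begin{equation}\label{eq:ZK}
Z(H)=u^{\kappa}v^{z(\sigma)+g}K(H;u,v,s,t).
\end{equation}
For $a=b=1$ this equals $u^\kappa v^{z(\sigma)}R(H;u,v)$.

\begin{definition}
A {\em gadget} is a weighted hypermap drawn in a disc, with some vertices, the {\em terminals}, on the boundary. For a gadget $D$ with two terminals, multiply each $w^\beta$ by one factor $q$ for every component of $(\sigma,\beta)$ containing no terminal. Let $c(D)$ be the sum of these terms over the refinements connecting the terminals, and $d(D)$ the sum over the others. If $d(D)\neq0$, the {\em weight} of $D$ is $w(D)=c(D)/d(D)$.
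\end{definition}

\begin{lemma}\label{lem:subst}
Replacing an edge of weight $w(D)$ by $D$ preserves the genus and multiplies $Z$ by $d(D)$.
\end{lemma}
\begin{proof}
Draw $D$ inside the polygon of the edge. As $D$ is connected, the surface $S$ does not change. To a refinement $\beta$ of the new hypermap associate the refinement of the old one that agrees with it outside $D$ and keeps the edge exactly when $\beta$ connects the terminals within $D$. The factors $q^{\kappa(\sigma,\beta)}w^\beta$ then add up as claimed, so it remains to see that $h$ and $h^*$ are preserved.

Inside the polygon, the circuits of $\beta$ form two arcs and some closed curves. Erasing an innermost closed curve removes a disc component from one of $S_\beta$, $S^*_\beta$ and caps a hole in the other, which changes neither genus. When only the two arcs remain, they are isotopic to the chords of the associated refinement.
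\end{proof}

Call an unweighted two-terminal gadget $D$ {\em good} if $d(D)\ne0$ and $|1+w(D)|\notin\{0,1\}$.

\begin{lemma}\label{lem:interp}
Consider only hypermaps with hyperedges of length at most $\ell$, and suppose that one of them is a good gadget. Let $W$ be a fixed finite set of algebraic numbers and indeterminates. Then computing $Z$ for hypermaps with edge weights in $W$ reduces to computing $Z$ for unweighted hypermaps of the same genus.
\end{lemma}
\begin{proof}
Treat all elements of $W$ as indeterminates, so that $Z(H)$ has degree at most $n$ in each. Both $d$ and $c+d$ are multiplicative under parallel connection. Thus $p$ parallel copies of a good gadget $D$ have weight $(1+w(D))^p-1$, and these numbers are distinct for $p=1,\ldots,n+1$. By Lemma~\ref{lem:subst} we can evaluate $Z(H)$ on a grid of $(n+1)^{|W|}$ points and interpolate. All numbers involved lie in a fixed number field and have polynomial size.
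\end{proof}

\begin{example}\label{ex:D}
Let $D_m$ consist of the hyperedge $(1,\ldots,m)$, with the point $m$ at one terminal and all other points at the other. Then $d(D_m)=N_{m-1}$ and $c(D_m)+d(D_m)=N_m$. Writing $y=1+v\neq0$, we get
$$w(D_2)=y-1,\qquad w(D_3)=y-1/y,$$
and for $v=-2$ we get $w(D_4)=-6$. So $D_2$ is good if $|y|\neq1$, $D_3$ is good if $|y|=1$ and $y\neq\pm1$, and $D_4$ is good if $y=-1$. Since $v\ne0$, one of the three is good whenever $v\neq-1$.
\end{example}

\section{Counting the spanning hypertrees of a planar hypermap}
\label{sec:trees}

A {\em spanning hypertree} is a refinement $\beta$ with $\kappa(\sigma,\beta)=1$ and $r(\beta)=z(\sigma)-1$. Equivalently, the incidence graph between the cycles of $\sigma$ and of $\beta$, which has one edge for each point, is a tree. In this section all hyperedges have length two or three, those of length three have weight $1$, and $\tau(H)$ is the sum of $w^\beta$ over all spanning hypertrees. If all weights are $1$ then $\tau(H)=R(H;0,0)$. Three familiar transformations of electrical networks remain valid for $\tau$.

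\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item Merging parallel edges and adding their weights preserves $\tau$. So does deleting an edge of weight $0$.
\item Let two distinct vertices be joined by a path with weights $1,-1$ whose middle vertex meets nothing else. Contracting this path multiplies $\tau$ by $-1$.
\item Let a vertex meet only four edges, of weight $4$, leading to four distinct vertices. Replacing this star by six edges of weight $1$, one for each pair of the four vertices, divides $\tau$ by $16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. In (2), a hypertree uses at least one of the two edges. Those using exactly one cancel in pairs, and those using both correspond to the hypertrees of the contraction.

For (3), fix the refinement of all hyperedges of length three. If it creates a cycle in the incidence graph, it contributes to neither side. Otherwise contract its components. What remains on either side is the weighted count of the spanning trees of a graph, that is, a principal cofactor of its Laplacian. Take the Schur complement at the center of the star, whose diagonal entry is $16$. This extracts the factor $16$ and joins each pair of neighbors with weight $4\cdot4/16=1$. Pairs of neighbors identified by the contraction give loops, which contribute nothing.
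\end{proof}

The first step of the next proof uses the encoding of perfect matchings as spanning trees of a $3$-uniform hypergraph; see~\cite{CMSS,GM}. Those hypergraphs are not planar, and their hyperedges cannot be used in part. Negative weights overcome both differences.

\begin{theorem}\label{thm:trees}
Counting spanning hypertrees is \#P-complete for planar hypermaps all of whose hyperedges have length three.
\end{theorem}
\begin{proof}
Membership in \#P is clear. Let $\Gamma$ be a simple graph with $2N$ vertices, none isolated, and with $\operatorname{pm}(\Gamma)$ perfect matchings.

{\bf\noindent Step 1.} Take the vertices of $\Gamma$ and a new vertex $o$. For each edge $pp'$ of $\Gamma$, place on $\{o,p,p'\}$ a hyperedge of length three and a triangle of edges of weight $-1$. Call the result $H_1$. Group the acyclic choices within one such piece by the partition of $\{o,p,p'\}$ they induce. The discrete partition has total weight $1$. Each partition with two blocks has total weight $1-1=0$. The partition with one block has total weight $1-6+3=-2$: we may use the whole hyperedge, a pair from it together with one of two edges, or two edges.

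Thus $\tau(H_1)$ is the sum of $(-2)^{|A|}$ over the edge sets $A$ of $\Gamma$ whose triples form a spanning tree. Two triples sharing a vertex other than $o$ create a cycle, so these sets are exactly the perfect matchings. Hence $\tau(H_1)=(-2)^N\operatorname{pm}(\Gamma)$.

{\bf\noindent Step 2.} Move each hyperedge of length three to three new vertices, joined to the old ones by paths with weights $1,-1$. Draw these hyperedges in the plane as disjoint triangles. Draw the edges as simple arcs avoiding the triangles, with polynomially many crossings, two arcs at a time. Subdivide each edge of weight $\varepsilon$ that is crossed $c$ times into a path of $2c+1$ edges with weights $\varepsilon,1,-1,\ldots,1,-1$, in such a way that each of the $c$ edges in even position contains one crossing. By Lemma~\ref{lem:moves}(2), this step changes at most the sign of $\tau$.

{\bf\noindent Step 3.} Each crossing now involves two edges $p_1p_3$ and $p_2p_4$ of weight $1$, crossed nowhere else. Replace them by a wheel centered at the crossing, with spokes of weight $4$ and with rim edges $p_1p_2$, $p_2p_3$, $p_3p_4$, $p_4p_1$ of weight $-1$, drawn alongside the spokes. By parts (3) and (1) of Lemma~\ref{lem:moves}, this multiplies $\tau$ by $16$. If there were $C$ crossings, we obtain a planar hypermap $H_2$ with edge weights in $\{1,-1,4\}$ and
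$$|\tau(H_2)|=2^N16^C\operatorname{pm}(\Gamma).$$

{\bf\noindent Step 4.} The gadget $D_3$ has three acyclic refinements, and two of them connect the terminals. So $p$ parallel copies of $D_3$ act in $\tau$ as an edge of weight $2p$. Treat the three edge weights of $H_2$ as indeterminates and interpolate as in Lemma~\ref{lem:interp}. This computes $\tau(H_2)$ from polynomially many hypertree counts of the required kind.
\end{proof}

By~\eqref{eq:CH}, for a planar hypermap $R(H;0,0)$ is the number of states of $M(H)$ with a single circuit. We obtain the following.

\begin{corollary}
Counting the noncrossing Eulerian circuits of a $6$-regular plane multigraph is \#P-complete.
\end{corollary}

\begin{remark}
For $4$-regular plane graphs this count is a number of spanning trees, so it is easy. The closest earlier hardness results that we know concern all Eulerian circuits of $4$-regular planar graphs and A-trails of $4$-regular maps of unbounded genus~\cite{GS}, and quasi-trees of ribbon graphs~\cite{Wh}.
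\end{remark}

\section{Planar hypermaps on the hyperbola $uv=2$}
\label{sec:ising}

In this section $q=2$ and $a=b=1$. The number $2^{\kappa(\sigma,\beta)}$ counts the assignments $\xi$ of signs to the vertices that are constant on each cycle of $\beta$. As in the Fortuin--Kasteleyn representation of the Ising model, exchanging the summations gives
$$Z(H)=\sum_\xi\prod_eF_e(\xi).$$
Here $F_e(\xi)$ is the sum of $w_e^{r(\gamma)}$ over the refinements $\gamma$ of the hyperedge $e$ such that $\xi$ is constant on each cycle of $\gamma$. For an edge this is $1+w_e$ if its ends agree and $1$ otherwise. The {\em signature} of a gadget is the same sum with the signs of the terminals held fixed.

The signature of a gadget with four terminals, numbered around the disc, lies in the $8$-dimensional space $\mathcal V$ of functions $F:\{\pm1\}^4\to\overline{\mathbb Q}$ satisfying $F(-\xi)=F(\xi)$. On $\mathcal V$ we have the nondegenerate quadratic form
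\begin{align*}
\Delta(F)&=\frac14\sum_\xi\xi_1\xi_2\xi_3\xi_4\,F(\xi_1,\xi_2,\xi_3,\xi_4)F(\xi_1,-\xi_2,\xi_3,-\xi_4)\\
&=F_{++++}F_{+-+-}+F_{++--}F_{+--+}-F_{-+++}F_{++-+}-F_{+-++}F_{+++-}.
\end{align*}
The equation $\Delta=0$ is the classical free fermion, or matchgate, condition. The group action in the next proof is familiar from fermionic linear optics~\cite{OGK}. That a non-matchgate yields a crossing is a known principle, see~\cite{HJKSY}, and Cai and Fu~\cite{CF} proved a general dichotomy for planar Boolean constraint problems. We give a direct proof of the statement we need.

\begin{lemma}\label{lem:cross}
Let a four-terminal gadget have signature $F$ with $\Delta(F)\neq0$. By adding finitely many edges with algebraic weights we can turn it into a gadget whose signature is a nonzero multiple of the {\em crossing}, the indicator function of $\{\xi:\xi_1=\xi_3,\ \xi_2=\xi_4\}$.
\end{lemma}
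\begin{proof}
Define involutions $J_1,\ldots,J_7$ of $\mathcal V$ as follows: $J_{2i-1}$ changes the sign of the argument $\xi_i$, and $J_{2i}$ is multiplication by $\xi_i\xi_{i+1}$. Then $J_l$ and $J_m$ anticommute if $|l-m|=1$ and commute otherwise. The first formula for $\Delta$ shows that $\Delta(J_lF)=-\Delta(F)$ for all $F$. Thus $J_l$ is skew-adjoint, and
$$T_l=\{\lambda+\mu J_l:\lambda^2-\mu^2=1\}$$
is a one-dimensional torus in $SO(\Delta)$ whose Lie algebra is spanned by $J_l$.

Attaching a pendant edge of weight $w$ to terminal $i$, and making its free end the new terminal, applies $(1+w)+J_{2i-1}$ to the signature. Joining terminals $i$ and $i+1$ by an edge of weight $w$ applies $1+w(1+J_{2i})/2$. Taking $w=\lambda/\mu-1$, respectively $w=2\mu/(\lambda-\mu)$, realizes any nonscalar element of $T_l$ up to a nonzero factor. Hence every element of the group $G$ generated by $T_1,\ldots,T_7$ can be so realized.

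A group generated by closed connected subgroups is closed and connected \cite[\S7.5]{Hu}. The Lie algebra of $G$ contains the $28$ products $J_lJ_{l+1}\cdots J_m$ with $l\leq m$, since $[J_l\cdots J_m,J_{m+1}]=2J_l\cdots J_{m+1}$. Conjugation by $J_p$ multiplies the product indexed by the interval $I$ by $(-1)^{|I\cap\{p-1,p+1\}|}$. If two intervals give the same signs for all $p=1,\ldots,7$, their symmetric difference is empty or equal to $\{1,3,5,7\}$. The latter is impossible, since it is not a union of two intervals. So the $28$ products are common eigenvectors with distinct systems of eigenvalues, and they are linearly independent. As $SO(\Delta)$ is connected of dimension $28$, we get $G=SO(\Delta)$.

By Witt's theorem $SO(\Delta)$ is transitive on the quadric $\Delta=1$. This quadric contains both the crossing and a multiple of $F$.
\end{proof}

\begin{example}
A hyperedge of length four, with one point at each terminal, has a rotation invariant signature with
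\begin{equation}\label{eq:F4}
(F_{++++},F_{+++-},F_{++--},F_{+-+-})=(N_4,\ N_3,\ N_2^2,\ 1+2v).
\end{equation}
The last entry has no term $v^2$ because $(1,3)(2,4)$ is not a refinement. Using $uv=2$ we obtain
\begin{equation}\label{eq:D4}
\Delta=N_4(1+2v)+N_2^4-2N_3^2=v^2(v^2+5v+2)=v^3(u+v+5).
\end{equation}
Next take a hyperedge of length five, with two consecutive points at the first terminal and one point at each other terminal. Now $F_{++++}=N_5$ and $F_{+-+-}=N_3+vN_2$. The values $F_{++--}$, $F_{+--+}$, $F_{-+++}$ equal $N_2N_3$, and the remaining three equal $N_4$. Therefore
\begin{equation}\label{eq:D5}
\begin{split}
\Delta&=N_5(N_3+vN_2)+(N_2N_3)^2-N_2N_3N_4-N_4^2\\
&=v^2(v^4+10v^3+23v^2+20v+4)=v^4\bigl((u+v+5)^2-6\bigr).
\end{split}
\end{equation}
\end{example}

\begin{theorem}\label{thm:ising}
Let $uv=2$. Evaluating $R(H;u,v)$ for planar hypermaps with hyperedges of length at most $\ell$ is easy if $\ell\leq3$, or if $\ell=4$ and $u+v=-5$. In all other cases it is hard.
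\end{theorem}
\begin{proof}
In the easy cases it suffices to replace each hyperedge by a weighted plane graph with a proportional signature, because $Z$ then becomes a planar Ising partition function.

The signature of a hyperedge of length three is $N_3$ if all signs agree and $N_2$ otherwise. For a triangle with weights $y-1$ these two values are $(y^3,y)$, and for a three-edge star they are $(y^3+1,y^2+y)$. If $N_2N_3\neq0$ we use the triangle with $y^2=N_3/N_2$. If $N_2=0$ we use the star with $y=0$, and if $N_3=0$ the star with $y=e^{\pi\ii/3}$.

Let $u+v=-5$. Then $v$ is irrational, so $N_2$ and $1+2v$ are nonzero. Consider a wheel with four spokes of weight $y-1$ and rim edges of weight $1/p-1$. Up to the factor $p^{-4}$, the values of its signature, in the order of~\eqref{eq:F4}, are
$$\bigl(y^4+1,\ p^2(y^3+y),\ 2p^2y^2,\ 2p^4y^2\bigr),$$
and they satisfy $\Delta=0$. Choose $y+1/y=2N_3/N_2^2$ and $p^2=(1+2v)/N_2^2$. Then the last three values are proportional to those in~\eqref{eq:F4}. By~\eqref{eq:D4} both signatures satisfy $\Delta=0$, and this equation determines the first value from the other three. So the signatures are proportional.

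In the remaining cases we may assume $v\neq-1$, since duality exchanges $u$ and $v$ and preserves the lengths of the hyperedges. By Example~\ref{ex:D} and Lemma~\ref{lem:interp} we may use any fixed finite set of edge weights. By~\eqref{eq:D4}, or by~\eqref{eq:D5} if $u+v=-5$, Lemma~\ref{lem:cross} provides a crossing gadget.

Draw an arbitrary connected graph $\Gamma$ in the plane with polynomially many crossings. Orient each edge and subdivide it once before each of its crossings. Keep the first piece as an edge of weight $1$. Every other piece contains exactly one crossing, and we replace each crossing pair of pieces by the gadget. This forces every subdivision vertex to take the sign of the head of its edge. So $Z$ of the resulting planar hypermap is a known nonzero multiple of $R(\Gamma;2,1)$, which is hard by Theorem~\ref{thm:JVW}.
\end{proof}

\section{The complexity of all evaluations}
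\label{sec:class}

We can now complete \cite[Corollary~2.16]{CH}. The case $\ell=2$ of the next statement is Theorem~\ref{thm:JVW}.

\begin{theorem}\label{thm:R}
Let $3\leq\ell\leq\infty$. Evaluating $R(H;u,v)$ for hypermaps with hyperedges of length at most $\ell$ is easy if $uv=1$ or if $(u,v)$ is listed in the following table. It is hard at every other point.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c||c|c|}
\hline
 & all hypermaps & planar hypermaps\\
\hline\hline
$\ell=3$ & $(-2,-2)$, $(-1,-2)$, $(-2,-1)$ & $(-2,-2)$ and the hyperbola $uv=2$\\
\hline
$\ell=4$ & none & $\left(\frac{-5\pm\sqrt{17}}2,\frac{-5\mp\sqrt{17}}2\right)$\\
\hline
$\ell\geq5$ & none & none\\
\hline
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
We take $a=b=1$ and begin with the easy points. If $uv=1$ then $Z(H)=\prod_eN_{|e|}$, where $|e|$ is the length of $e$.

A hyperedge of length three gives the weights $1$, $v$, $v^2$ to the partitions of its points with three, two and one blocks. A triangle of edges gives the weights $1$, $v$, $3v^2+v^3$, which are the same if $v=-2$. A three-edge star gives $q+3v$, $v^2$, $v^3$, which are $v$ times as large if $u=-2$. So for $\ell=3$ the three points in the first column reduce to the same points for graphs, where they are easy. The other listed points are covered by Theorem~\ref{thm:ising}, as the two points for $\ell=4$ are the solutions of $uv=2$, $u+v=-5$.

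Every point that is hard for graphs, or for planar graphs, remains hard. Theorem~\ref{thm:trees} settles $(0,0)$. For $\ell\geq4$, Theorem~\ref{thm:ising} settles the planar case on $uv=2$, and with it the points of $\mathcal B$, none of which satisfies $u+v=-5$.

Five points remain. If $D$ is an unweighted gadget of weight $w\neq0$, then substituting it for every edge reduces $R(\Gamma;q/w,w)$ to $R(H;u,v)$ and preserves planarity, by Lemma~\ref{lem:subst}. We combine this with Example~\ref{ex:D} and Theorem~\ref{thm:JVW}.
\begin{enumerate}
\item At $(\rho-1,\rho^2-1)$ and its conjugate, $q=3$ and $w(D_3)=\pm\ii\sqrt3$. These points are hard for planar hypermaps with $\ell\geq3$.
\item At $(\ii-1,-\ii-1)$ and its conjugate, $q=2$ and $w(D_3)=\pm2\ii$. These points are hard for general hypermaps with $\ell\geq3$.
\item At $(-2,-2)$ we have $q=4$ and $w(D_4)=-6$. This point is hard for planar hypermaps with $\ell\geq4$.\qedhere
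\end{enumerate}
\end{proof}

\begin{remark}
For $\ell=3$ and hypermaps without edges, closed formulas for the values at $(-1,-2)$ and $(-2,-1)$ appear in~\cite{CH3}.
\end{remark}

The two points listed for $\ell=4$ are not on the diagonal, so~\eqref{eq:CH} gives the following.

\begin{corollary}
For $x\notin\{0,1,-1\}$, evaluating the noncrossing circuit partition polynomial at $x$ is hard for planar Eulerian maps of maximum degree at most $8$.
\end{corollary}

On the hyperbola $uv=1$ the genus variables of $K$ are a further source of hardness.

\begin{theorem}\label{thm:K}
Evaluating $K(H;u,v,s,t)$ is easy if $uv=1$, $s=v$ and $t=u$. At every other point it is hard, even for hypermaps with hyperedges of length at most five.
\end{theorem}
\begin{proof}
If $uv\neq1$ we apply Theorem~\ref{thm:R} to planar hypermaps, for which $K=R$. Let $q=uv=1$. By~\eqref{eq:ZK} we may work with $Z$. The conditions $s=v$, $t=u$ say that $a=b=1$, and then $Z(H)=\prod_eN_{|e|}$. Otherwise we may assume $a\neq1$, because duality exchanges $a$ and $b$.

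If $v\neq-1$, Example~\ref{ex:D} provides a good gadget. If $v=-1$, take the hyperedge $(1,\ldots,5)$ with $1,2$ at one terminal, $3$ at the other, and $4$, $5$ at two vertices of their own. The terminals are connected when $3$ shares a cycle with $1$ or with $2$. By inclusion-exclusion, $c=vN_2N_3+vN_4-v^2N_3=1$, whereas $c+d=N_5=2$. This gadget has weight $1$ and is good. Thus Lemma~\ref{lem:interp} applies in both cases.

Let $\Gamma=(V,E)$ be a connected graph with $E\ne\emptyset$, made into a map in any way. For each edge $(i,l)$ choose one of its points $i$, insert new points $i'$ and $i''$ just before and just after $i$ in its vertex, and add the loop $(i',i'')$. Call the resulting map $H$. Give the old edges weight $1$ and the new loops an indeterminate weight $X$. The coefficient of $X^{|E|}$ in $Z(H)$ is $\sum_{A\subseteq E}a^hb^{h^*}$, where $h$ and $h^*$ belong to the refinement $\beta$ that keeps all new loops and the old edges in $A$.

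For $A=\emptyset$ we have $f=|V|+|E|$, since the new loops lie side by side. As long as $(i,l)\notin A$, the pair $(i',i)$ is a cycle of $\beta^{-1}\sigma$, and adding $(i,l)$ to $A$ merges it with a different cycle. Therefore $f=|V|+|E|-|A|$ for all $A$. In particular, $A=E$ gives $z(\sigma^*)=|V|$. Since $r(\beta)=|E|+|A|$, equation~\eqref{eq:h} shows that
$$h=\kappa(\sigma,\beta)+|A|-|V|,$$
which is the nullity of $A$ in $\Gamma$. Since $\kappa(\sigma^*,\beta^*)\leq z(\sigma^*)$ and $r(\beta^*)=|E|-|A|$, equation~\eqref{eq:hstar} shows that
$$0\leq 2h^*\leq|V|+|E|-|A|-f=0 .$$
Hence the coefficient equals $R(\Gamma;1,a)$. As $a\neq1$, this is hard by Theorem~\ref{thm:JVW}.
\end{proof}

\end{document}
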